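\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\pl}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\z}{\zeta}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bA}{\mathbf A}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\osc}{\operatornamewithlimits{osc}}

\begin{document}
\title[Boundary continuity for the Stefan problem]{On the optimal boundary modulus of continuity for the Stefan problem in non-smooth domains}
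\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optimal moduli of continuity, valid up to the parabolic boundary, are obtained for bounded weak solutions to a two-phase Stefan problem of $p$-Laplace type. For the Neumann problem the domain only has to support a Poincar\'e inequality and to have a finite volume exponent $d$. Solutions are continuous in all such domains exactly when $p\ge\frac{2d}{d+1}$, and for $\frac{2d}{d+1}<p<d$ the optimal modulus is $|\ln r|^{-\frac{d(p-2)+p}{d-p}}$. Under a measure density condition the same moduli, with $d=N$, hold for the Dirichlet problem. For $p=2$ and cusps sharper than every power, continuity at the tip is characterized by an iterated logarithm condition on the profile. When it fails, the classical Stefan problem with insulated boundary has a discontinuous temperature.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
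In the Stefan model of melting and freezing, heat diffuses through two phases of a material, and a fixed amount of latent heat is exchanged wherever one phase turns into the other. The weak formulation does not track the interface. It asks that the temperature $u$ solve
\[
\pl_t\be(u)-\Delta u\ni0\quad\text{in }E_T=E\times(0,T],\qquad E\subset\rr^N,
\]
where the enthalpy $\be$ jumps at the melting point. That $u$ itself has no jump was proved by Caffarelli \& Friedman \cite{CF} for one phase, and by Caffarelli \& Evans \cite{CE}, DiBenedetto \cite{DB82}, Sacks \cite{Sa} and Ziemer \cite{Zi} for two.

In the interior, \cite{CF} gives the modulus $|\ln r|^{-\sigma}$ for every $\sigma<\frac2{N-2}$, $N\ge3$, in the one-phase case. For two phases and diffusion of $p$-Laplace type with $2\le p<N$, Baroni, Kuusi \& Urbano \cite{BKU} reached $\sigma=\frac p{N+p}$. Better moduli are known for $p\ge\max\{2,N\}$ by Liao \cite{L2D} and Gianazza, Liao \& Urbano \cite{GLU}: $\exp(-c|\ln r|^{1/N})$ if $p=N$, and a H\"older modulus if $p>N$. A logarithmic modulus for $\frac{2N}{N+1}<p<2$ is in \cite{Lsing}.

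Less is known at the boundary. Moduli with an iterated logarithm go back to \cite{DB86,BKLU}. The closest work to the present one is that of Liao \cite{L}. He obtained the modulus $|\ln r|^{-\sigma}$ in $\overline{E_T}$, with a small unspecified $\sigma$, in two cases: Dirichlet data, $p\ge2$ and a measure density condition; or Neumann data, $p=2$ and a $C^1$ domain. The Neumann problem for $p\neq2$ is left open in \cite[Remark~1.1]{L}; see also \cite[\S1.2]{GL}.

In this note we settle that problem, find the optimal exponent, and examine how much regularity of the domain is needed. It turns out that under Neumann conditions the shape of $E$ decides the exponent and the admissible range of $p$, and that it can destroy continuity altogether.

\subsection{Statement of the results}
Let $p>1$ and $\nu>0$. Put $\be(s)=s$ for $s>0$, $\be(0)=[-\nu,0]$ and $\be(s)=s-\nu$ for $s<0$. We study
\begin{equation}\label{eq}
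\pl_t\be(u)-\dvg\bA(x,t,u,Du)\ni0\quad\text{in }E_T,\qquad u(\cdot,0)=u_o,
\end{equation}
where the Carath\'eodory function $\bA$ satisfies
\begin{equation}\label{str}
\bA(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad|\bA(x,t,u,\xi)|\le C_1|\xi|^{p-1}.
\end{equation}
We call $\{\nu,p,N,C_o,C_1\}$ the data. The function $u_o$ is continuous in $\overline E$ with modulus $\bom_o$.

In the \emph{Neumann problem} $E$ is a bounded domain and $\bA\cdot\mathbf n=\psi(x,t,u)$ on $\pl E\times(0,T]$. We assume:
\begin{equation}\tag{N}\label{N}
\begin{minipage}{0.8\textwidth}
$|\psi|\le C_2$, and $\psi=0$ for $x$ outside a compact set $\Sigma\subset\pl E$ near which $E$ is a Lipschitz domain.
\end{minipage}
\end{equation}
For a Lipschitz domain one takes $\Sigma=\pl E$. Write $B_r(x)=\{y\in E:|y-x|<r\}$. The geometric hypothesis is that, for some $d\ge N$ and $C_*\ge1$,
\begin{equation}\tag{G$_d$}\label{G}
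\frac{|B_r(x)|}{|B_s(x)|}\le C_*\Big(\frac rs\Big)^d,\qquad
\fint_{B_r(x)}|\vp-\vp_{B_r(x)}|\le C_*r\Big(\fint_{B_{C_*r}(x)}|D\vp|^p\Big)^{\frac1p}
\end{equation}
for all $x\in\overline E$, $0<s\le r$ and $\vp\in W^{1,p}(E)$. Convex domains satisfy (G$_N$) with $C_*=C_*(N)$, and the condition is invariant under bi-Lipschitz maps. Bounded Lipschitz domains satisfy (G$_N$). The cusp $|x'|<x_N^m$ satisfies \eqref{G} with $d=1+m(N-1)$; see Section~\ref{S:ex}. Set
\[
p_d=\frac{2d}{d+1},\qquad
\bom_d(r)=\begin{cases}
|\ln r|^{-\sigma},\quad\sigma=\dfrac{d(p-2)+p}{d-p},&p_d<p<d,\\[6pt]
\exp\big(-c|\ln r|^{\frac12}\big),&p=d,\\[2pt]
r^c,&p>d.
\end{cases}
\]

\begin{theorem}\label{T1}
Let $u$ be a bounded weak solution to the Neumann problem, and assume \eqref{str}, \eqref{N} and \eqref{G}. If $p\ge p_d$, then $u$ is continuous in $\overline{E_T}$. If $p>p_d$, then
\begin{equation}\label{mod}
|u(z_1)-u(z_2)|\le\gm\,\bom_d(r)+\gm\,\bom_o(r^\vartheta)
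\end{equation}
whenever $z_1,z_2\in\overline{E_T}$ and $|z_1-z_2|\le r\le\bar r$. The positive constants $\gm,c,\vartheta,\bar r$ depend only on the data, $d$, $C_*$, $C_2$, $\|u\|_\infty$ and the norm of the trace map $W^{1,1}(E)\to L^1(\Sigma)$.
\end{theorem}

In the \emph{Dirichlet problem} $E$ is an open set and $u=g$ on $\pl E\times(0,T]$. Here $g\in L^p(0,T;W^{1,p}(E))$ is bounded and continuous in $\overline{E_T}$, also with modulus $\bom_o$, and $g(\cdot,0)=u_o$ on $\pl E$. We keep the density condition of \cite{L}:
\begin{equation}\tag{D}\label{D}
|\{y\notin E:|y-x|<r\}|\ge\al_*r^N\quad\text{for all }x\in\pl E,\ 0<r\le\bar\rho.
\end{equation}

\begin{theorem}\label{T2}
Let $u$ be a bounded weak solution to the Dirichlet problem, and assume \eqref{str} and \eqref{D}. If $p\ge p_N$, then $u$ is continuous in $\overline{E_T}$, and if $p>p_N$, then \eqref{mod} holds with $d=N$. Moreover, for every $p>1$ and every point $z_o$ of the parabolic boundary, with prescribed value $u(z_o)$,
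\[
|u(z)-u(z_o)|\le\gm r^\vartheta+\gm\,\bom_o(r^\vartheta)\quad\text{for a.e. }z\in E_T\text{ with }|z-z_o|\le r\le\bar r .
\]
The constants depend only on the data, $\al_*$, $\bar\rho$, $\|u\|_\infty$ and $\|g\|_\infty$.
\end{theorem}

Neither the moduli for $p\le d$ nor the range of $p$ can be improved.

\begin{theorem}\label{T3}
Let $d\ge N\ge2$, $1<p\le d$ and $p\ne p_d$. There are a bounded domain $E$ satisfying \eqref{G}, smooth if $d=N$, with $0\in\pl E$, and $\bA,\psi$ satisfying \eqref{str}, \eqref{N}, such that the Neumann problem has a bounded weak solution with the following properties. Its initial datum is Lipschitz, it vanishes near $x=0$ for each $t<T$, and for small $|x|$
\[
u(x,T)\ge\begin{cases}
c\,|\ln|x||^{-\sigma},&p_d<p<d,\\
\exp\big(-2|\ln|x||^{\frac12}\big),&p=d,\\
1,&p<p_d.
\end{cases}
\]
For $d=N$ the same behavior occurs at the center of a ball, for the Dirichlet problem with Lipschitz data.
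\end{theorem}

When $p=2$ we have $\sigma=\frac2{d-2}$, which tends to zero as $d\to\infty$. The last theorem describes what happens beyond all finite $d$. Let $N\ge2$, $\rho_0\in(0,1]$ and
\begin{equation}\label{cusp}
E=\{(x',x_N):0<x_N<\rho_0,\ |x'|<f(x_N)\}.
\end{equation}
We assume that $f\in C^2(0,\rho_0]$, that $f,f'>0$, and that
\begin{equation}\label{ell}
\ell:=f/f'\ \text{ is convex},\qquad\ell(0+)=0,\qquad\ell'\le1 .
\end{equation}

\begin{theorem}\label{T4}
Let $p=2$ and $\psi=0$, and let $E$ be given by \eqref{cusp}--\eqref{ell}. If
\begin{equation}\tag{C}\label{C}
\limsup_{r\to0}\,\ell'(r)\ln|\ln\ell(r)|=\infty,
\end{equation}
then for every $\bA$ satisfying \eqref{str}, every bounded weak solution to the Neumann problem is continuous in $\overline E\times(0,T]$. If \eqref{C} fails, then for $\bA=Du$ and some $T>T_*>0$ there is a bounded weak solution, with Lipschitz initial datum, which is discontinuous at $(0,T_*)$.
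\end{theorem}

For instance, if $f(r)=r^{(\ln|\ln r|)^a}$ with $a>0$ and $\rho_0$ small, then all temperatures are continuous if and only if $a<1$.

\begin{remark}
For $d=N$, Theorems~\ref{T1} and~\ref{T2} sharpen the two main theorems of \cite{L} and enlarge their range of $p$. If $p_N<p<N$ and $\bom_o(r)\le C|\ln r|^{-\lm}$, the global modulus is $|\ln r|^{-\min\{\lm,\sigma\}}$. We need neither the hypothesis $\pl_tu\in L^2$ of \cite{L} nor an approximation scheme.
\end{remark}

\begin{remark}
Some questions are not settled here. At $p=p_d$ we prove continuity, but give no explicit modulus. The constant $c$ in $\bom_d$ is not optimized. Theorem~\ref{T3} asserts optimality in the class \eqref{str}, not for the $p$-Laplacian alone. Theorem~\ref{T4} concerns $p=2$ only.
\end{remark}

\subsection{Definitions of solution}
A bounded $u\in L^p(0,T;W^{1,p}(E))$ is a weak solution to the Neumann problem if there is a measurable selection $w\in\be(u)$ such that
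\[
\iint_{E_T}\big[-w\,\pl_t\vp+\bA(x,t,u,Du)\cdot D\vp\big]=\int_0^T\!\!\int_\Sigma\psi\vp\,d\mathcal H^{N-1}dt
\]
for all $\vp\in L^p(0,T;W^{1,p}(E))$ that have $\vp,\pl_t\vp$ bounded and vanish near $t=0$ and $t=T$. In addition, as $t\to0$ outside a null set, $w(\cdot,t)$ converges in $L^1$ on bounded sets to some $w_o\in\be(u_o)$. For the Dirichlet problem the right-hand side is zero, $\vp$ has bounded support, and both $\vp$ and $u-g$ belong to $L^p(0,T;W^{1,p}_o(E))$.

The pair $(-u,-w-\nu)$ solves a problem of the same kind. Suprema, infima and oscillations are always essential ones.

\subsection{The approach}
The exponent is suggested by the following heuristic balance. In a unit ball at temperature $\om$, ice of volume $h$ absorbs heat at a rate of at least $\om^{p-1}h^{1-p/d}$. Melting it lowers the mean temperature by about $h$, and this loss spreads through the ball in time $h^{2-p}$. The ice can last that long only if $h^{2-p}\om^{p-1}h^{1-p/d}\lesssim h$, that is, $h\gtrsim\om^{1+1/\sigma}$. So at each scale either the ice disappears, or the oscillation drops by $\om^{1+1/\sigma}$.

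The alternative used to prove this comes from \cite{DB82}, and its combination with a weak Harnack inequality from \cite{BKU}. Capacities and time slices were brought into the problem in \cite{L2D,GLU}. The sharp exponent is due to Lemma~\ref{DG}(i), a De Giorgi lemma whose hypothesis involves the time integral of a lower bound for the capacity of the cold set.

The tools for super-solutions are known in other settings. Expansion of positivity, with its change of the time variable, is due to DiBenedetto, Gianazza \& Vespri \cite{DGV}. The weak Harnack inequality for $p>2$ is due to Kuusi \cite{Ku}, and was extended to doubling spaces with a Poincar\'e inequality in \cite{ACCN}. For $p<2$ it was proved by comparison with an auxiliary solution in \cite{GLL}, and we follow that idea. We give proofs, since we need these tools at a rough boundary and in the presence of a flux.

The examples of Theorem~\ref{T3} imitate a melting ball of ice, cf.\ \cite{HV,KW}. The discontinuous solution in Theorem~\ref{T4} is analyzed by Duvaut's transformation \cite{Du} and the usual non-degeneracy argument for obstacle problems. The barrier is modeled on the Dvoretzky--Erd\H os test for Brownian motion \cite{DE}.

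\section{Preliminary estimates}\label{S:pre}
In this section $X\subset\rr^N$ is a domain satisfying \eqref{G}, possibly $X=\rr^N$. Balls $B_r$ are relative to $X$ and centered at a fixed $x_o\in\overline X$. Lebesgue measure is normalized by $|B_1|=1$. Unless stated otherwise, constants depend only on $p,N,d,C_*,C_o,C_1$. \emph{They never depend on $\nu$.}

Put $\kappa=p/d$ if $p<d$, and $\kappa=1/p$ otherwise. Define $\Phi(0)=0$ and, for $a\in(0,1]$,
\[
\Phi(a)=a^{1-\frac pd}\ \ (p<d),\qquad\Phi(a)=\Big(\ln\frac ea\Big)^{1-p}\ \ (p=d),\qquad\Phi(a)=1\ \ (p>d).
\]
This function is non-decreasing, and
\begin{equation}\label{Phi}
\Phi(sa)\ge c\,s^{1-\kappa}\Phi(a),\qquad a\le\gm a^\kappa\Phi(a)\qquad\text{for }s,a\in[0,1].
\end{equation}
Let $\vp\in W^{1,p}(X)$ vanish outside $B_1$, and let $\|\vp\|^p=\int(|D\vp|^p+|\vp|^p)$. By \cite[Theorems~5.1 and~6.1]{HK}, condition \eqref{G} bounds $\vp/\|\vp\|$ in $L^{dp/(d-p)}$ if $p<d$ and in $L^\infty$ if $p>d$, and gives $\int_{B_1}\exp\big((c|\vp|/\|\vp\|)^{p/(p-1)}\big)\le\gm$ if $p=d$. Hence
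\begin{equation}\label{sob}
\Big(\int|\vp|^{\frac p{1-\kappa}}\Big)^{1-\kappa}+\Phi\big(|[\vp\ge1]|\big)\le\gm\int\big(|D\vp|^p+|\vp|^p\big).
\end{equation}

\subsection{Energy estimates}
Let $B\subset X$ be bounded and open, and let $I$ be an interval. A test function in $B\times I$ is a function $\vp\in L^p(I;W^{1,p}(X))$, with $\vp$ and $\pl_t\vp$ bounded, that vanishes within a positive distance of $X\setminus B$ and of the ends of $I$. It need not vanish on $\pl X$.

Let $\nu,\ve\ge0$. A bounded $u\in L^p(I;W^{1,p}(B))$ is a \emph{$\nu$-super-solution with error $\ve$} if there are $w\in\be(u)$, a field $\ba$ with
\begin{equation}\label{a}
\ba\cdot Du\ge C_o|Du|^p,\qquad|\ba|\le C_1|Du|^{p-1},
\end{equation}
and a positive linear functional $\Psi$ on $W^{1,1}(X)$ of norm at most $\ve$, such that
\begin{equation}\label{sup}
\iint\big[-w\,\pl_t\vp+\ba\cdot D\vp\big]\ge-\int_I\Psi(\vp)\,dt\quad\text{for all test functions }\vp\ge0 .
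\end{equation}
If $\nu=0$, so that $w=u$, we say \emph{super-solution}. For the Neumann problem both $u$ and $-u$ are $\nu$-super-solutions, with $\Psi(\vp)=C_2\int_\Sigma\vp$.

Time slices are only taken at \emph{instants}, that is, at Lebesgue points of $t\mapsto w(\cdot,t)\in L^1$. A super-solution $v\le K$ remains one if it is continued by $K$ after the final time, because the jump has the right sign.

Working \emph{in the scale $(r,h)$} means passing to $h^{-1}u(x_o+rx,t_o+h^{2-p}r^pt)$ and normalizing the measure again. This preserves \eqref{G} and \eqref{a}. It replaces $\nu$ by $\nu/h$, and $\ve$ by $\ve(r/h)^{p-1}\max\{1,r\}$.

The next lemma is the convexity argument of Alt \& Luckhaus \cite{AL}. Note that $\be^{-1}$ is a non-decreasing Lipschitz function.

\begin{lemma}\label{chain}
Let $u$ be a $\nu$-super-solution. Let $F\ge0$ be Lipschitz and non-increasing, and let $G'=F\circ\be^{-1}$. Then for every test function $\vp\ge0$,
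\[
\iint\big[-G(w)\pl_t\vp+\ba\cdot D(F(u)\vp)\big]\ge-\int\Psi(F(u)\vp)\,dt.
\]
In particular, for a cutoff function $\z(x)\ge0$ and instants $t_1<t_2$,
\begin{equation}\label{ch}
C_o\iint|F'(u)||Du|^p\z\le\int G(w)\z\,\Big|_{t_1}^{t_2}+\iint F(u)\,\ba\cdot D\z+\int_{t_1}^{t_2}\Psi(F(u)\z)\,dt.
\end{equation}
\end{lemma}
\begin{proof}
Test \eqref{sup} with $\frac1h\int_t^{t+h}F(u)\vp\,ds$. The time term becomes
\[
\iint\frac{w(t)-w(t-h)}h\,G'(w(t))\,\vp\le\iint\frac{G(w(t))-G(w(t-h))}h\,\vp,
\]
since $G$ is concave. Let $h\to0$. For \eqref{ch}, let $\vp$ approach $\z\chi_{(t_1,t_2)}$.
\end{proof}

Take $F(s)=\min\{1,n(k-s)_+\}$, discard the term containing $F'$, and let $n\to\infty$. We obtain:
\begin{equation}\label{tr}
\begin{minipage}{0.85\textwidth}
$\min\{u,k\}$ is a $\nu$-super-solution with enthalpy $\min\{w,\min\be(k)\}$, field $\ba\chi_{[u<k]}$ and the same error. If $k\le0$, it is a super-solution.
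\end{minipage}
\end{equation}
Next take $F=(k-u)_+$ and $G(w)=-\int_w^\infty F\circ\be^{-1}$. Then
\begin{equation}\label{Gb}
\tfrac12F^2\le-G(w)\le\tfrac12F^2+\nu k_+\chi_{[u\le0]}\le\tfrac12F^2+\nu F.
\end{equation}
So \eqref{ch}, with $\z^p$ in place of $\z$, and Young's inequality give the energy estimate
\begin{equation}\label{en}
\begin{aligned}
\int F^2\z^p\Big|_{t_2}+\iint|D(F\z)|^p\le{}&\gm\int(F^2+\nu F)\z^p\Big|_{t_1}\\
&+\gm\iint_{[u<k]}\Big[F^p(|D\z|^p+\z^p)+\ve^{\frac p{p-1}}\z^p\Big].
\end{aligned}
\end{equation}

\subsection{A De Giorgi type lemma}
\begin{lemma}\label{DG}
There is $b>1$ with the following property. Let $u\ge k-1$ be a $\nu$-super-solution with error $1$ in $B_1\times(0,L)$. Let $\eta\in(0,\frac12]$ and $a(t)=|[u(\cdot,t)<k]\cap B_1|$. Then $u\ge k-\eta$ in $B_{1/2}\times(\frac12L,L)$ in each of the following cases:
\begin{itemize}
\item[(i)] for some $\dl\in(0,1]$,
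\[
\frac\dl L\le\Phi\Big(\frac\dl{1+\nu}\Big)\qquad\text{and}\qquad\sup a+\int_0^L\Phi(a)\,dt\le\eta^b\dl;
\]
\item[(ii)] $L\le1$ and $\int_0^La\,dt\le\big(\frac{\eta L}{1+\nu}\big)^b$.
\end{itemize}
Moreover, $u\ge k-\eta$ in $B_{1/2}\times(0,L)$ if
\begin{itemize}
\item[(iii)] $L\le\eta^b$, and $\int_{B_1}(k-u)_+\to0$ along a sequence of instants $t\downarrow0$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $k_n=k-\eta(1-2^{-n})$, $r_n=\frac12(1+2^{-n})$, $t_n=\frac L2(1-2^{-n})$, and
\[
a_n(t)=|[u(\cdot,t)<k_n]\cap B_{r_n}|,\quad x_n=\int_{t_n}^La_n,\quad y_n=\sup_{(t_n,L)}a_n+\int_{t_n}^L\Phi(a_n).
\]
Use \eqref{en} at the level $k_n$, starting from any instant in $(t_n,t_{n+1})$, with a cutoff between $B_{r_{n+1}}$ and $B_{r_n}$. Here $F\le1$, and $F\ge\eta2^{-n-1}$ on $[u<k_{n+1}]$. By \eqref{sob} and \eqref{Phi},
\begin{equation}\label{rec}
y_{n+1}\le\gm^{n+1}\eta^{-p-2}\Big[(1+\nu)\inf_{(t_n,t_{n+1})}a_n+x_n\Big],\qquad x_n\le\gm y_n^{1+\kappa}.
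\end{equation}
Recall that if $Y_{n+1}\le A\gm^nY_n^{1+\kappa}$ and $Y_0\le A^{-1/\kappa}\gm^{-1/\kappa^2}$, then $Y_n\le\gm^{-n/\kappa}Y_0$ by induction.

(i) Set $Y_n=y_n/\dl$. On a subset of $(t_n,t_{n+1})$ of positive measure,
\[
\Phi(a_n)\le2^{n+2}Y_n\frac\dl L\le2^{n+2}Y_n\,\Phi\Big(\frac\dl{1+\nu}\Big).
\]
As long as $2^{n+2}Y_n<1$, this and \eqref{Phi} imply $(1+\nu)a_n\le\gm\dl(2^{n+2}Y_n)^{1+\kappa}$ on that subset. Hence $Y_{n+1}\le\gm^{n+1}\eta^{-p-2}Y_n^{1+\kappa}$, where we may assume $\gm\ge2$. For large $b$ the induction preserves $2^{n+2}Y_n<1$ and gives $Y_n\to0$.

(ii) The infimum in \eqref{rec} is at most $2^{n+2}x_n/L$. Thus
$x_{n+1}\le\gm^{n+1}\big[\eta^{-p-2}(1+\nu)L^{-1}x_n\big]^{1+\kappa}$, and $x_n\to0$.

(iii) Take $t_n=0$ for all $n$. The initial term in \eqref{en} vanishes, so $x_{n+1}\le\gm^{n+1}[\eta^{-p-2}x_n]^{1+\kappa}$, while $x_0\le L$.
\end{proof}

Put $c_o=2^{-b}$. Let $u\ge\mu$ be a $\nu$-super-solution whose error in the scale $(r,k)$ is at most $1$. By (iii), whatever the value of $\nu$,
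\begin{equation}\label{prop}
u(\cdot,t_*)\ge\mu+k\text{ in }B_r\ \Longrightarrow\ u\ge\mu+\tfrac12k\text{ in }B_{r/2}\times(t_*,t_*+c_ok^{2-p}r^p),
\end{equation}
as far as $u$ is defined.

\subsection{Expansion of positivity}
\begin{lemma}\label{exp}
Let $R_o=16C_*$ and $\al\in(0,1)$. There are $0<s_1<s_2$ and $\eta,\ve_o\in(0,1)$, depending also on $\al$, with the following property. If $v\ge0$ is a super-solution with error $\ve_o$ in $B_{R_o}\times[0,s_2)$, then
\[
|[v(\cdot,0)\ge1]\cap B_1|\ge\al\quad\Longrightarrow\quad v\ge\eta\ \text{ in }B_2\times(s_1,s_2).
\]
If $p=2$, then $s_2$ can be taken below any prescribed positive number, on which the constants then depend.
\end{lemma}
\begin{proof}
All levels used below are bounded away from zero in terms of the admissible parameters. So every smallness condition on the error is met by a final choice of $\ve_o$.

\emph{Step 1.} For $k\in(0,1]$ use \eqref{ch} with $F=(k-v)_+$ and $G(0)=0$. If $\ve_o\le k^{p-1}$ and $\z$ is a cutoff between $B_1$ and $B_2$, we get $\int G(v(\cdot,t))\z^p\ge\frac12\al k^2-\gm k^pt$. Since $G(v)\le\min\{kv,\frac12k^2\}$, there is $\al_1=c\al$ such that
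\begin{equation}\label{pers}
|[v(\cdot,t)\ge\al_1k]\cap B_2|\ge\al_1\qquad\text{for }0<t\le\al_1k^{2-p}.
\end{equation}

\emph{Step 2.} Given $\tau\in(0,1]$, we claim that for some $\xi=\xi(\al_1,\tau)\in(0,\frac14)$ the following holds with $S=\tau\max\{1,\xi^{2-p}\}$. If $V\ge0$ is a super-solution with small error in $B_{R_o}\times(0,S)$, and $|[V(\cdot,s)\ge1]\cap B_2|\ge\al_1$ for all $s$, then $V\ge\frac12\xi$ in $B_4$ at some instant.

Take $F=[(V+\xi)^{1-p}-(1+\xi)^{1-p}]_+$ and $G(0)=0$, so that $0\le G\le\gm S|\ln\xi|/\tau$. For $\Lambda=\ln\frac{1+\xi}{\min\{V,1\}+\xi}$, estimate \eqref{ch} and Young's inequality give
\[
\int_0^S\!\!\int_{B_{8C_*}}|D\Lambda|^p\le\gm S|\ln\xi|/\tau .
\]
On each slice $\Lambda$ vanishes on a subset of $B_2$ of measure $\al_1$, while $\Lambda\ge\frac12|\ln\xi|$ on $[V<\xi]$. By the Poincar\'e inequality, the time average of $|[V<\xi]\cap B_8|$ is at most $\gm(\al_1,\tau)|\ln\xi|^{\frac1p-1}$. On some subinterval of length $\tau\xi^{2-p}$ the average is at most twice as large. For small $\xi$, Lemma~\ref{DG}(ii) applies there in the scale $(8,\xi)$, with $L=8^{-p}\tau$. This proves the claim.

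\emph{Step 3.} Let $\lm(t)>0$ be smooth and non-decreasing. In the time variable $s=\int_0^t\lm^{2-p}$, the function $V=\lm v$ is a super-solution with field $\lm^{p-1}\ba$ and error $\ve_o\sup\lm^{p-1}$, because $\lm'v\ge0$. In each case below, \eqref{pers} gives the hypothesis of Step~2, and $s$ reaches $S$ at a time $t=s_1$. Therefore
\[
v(\cdot,t_*)\ge k_*:=\frac\xi{2\lm(t_*)}\ge\frac\xi{2\lm(s_1)}\quad\text{in }B_4,\quad\text{for some }t_*<s_1 .
\]

If $p=2$, take $\lm=1/\al_1$ and any $\tau\le\min\{\al_1,c_o/2\}$. Then $s_1=\tau$, and \eqref{prop} gives the assertion with $s_2=2\tau$.

If $p>2$, take $\tau=1$ and $\lm=\al_1^{-1}(1+t/\al_1)^{\frac1{p-2}}$. Put $s_2=2s_1$, and use \eqref{prop} with a fixed $k\le\xi/(2\lm(s_1))$ for which $c_ok^{2-p}\ge s_2$.

If $p<2$, take $\tau=1$, $s_2=\min\{\al_1,c_o(\al_1\xi/2)^{2-p}\}$ and $\lm=\al_1^{-1}(1-t/s_2)^{-\frac1{2-p}}$. Then $s_1<s_2$ and $c_ok_*^{2-p}\ge s_2-t_*$. So \eqref{prop} with $k=k_*$ reaches the time $s_2$.
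\end{proof}

\subsection{Comparison with a solution}
We use the familiar device of replacing the operator by a monotone one that agrees with it along a given function. Let $\ba$ and $e=Dv$ be related by \eqref{a}. Where $e\ne0$, let $P$ be the orthogonal projection onto $e^\perp$ and put
\begin{equation}\label{b}
\bb(x,t,\xi)=\tfrac1pD_\xi\Big[(\ba\cdot e)^{1-p}|\ba\cdot\xi|^p+|P\xi|^p\Big].
\end{equation}
Where $e=0$, put $\bb=|\xi|^{p-2}\xi$. The bracket is convex, $p$-homogeneous and, by \eqref{a}, comparable to $|\xi|^p$. So $\bb$ is monotone in $\xi$ and satisfies \eqref{str} with new constants. Moreover $\bb(x,t,Dv)=\ba$.

\begin{lemma}\label{comp}
Let $0\le v\le K$ satisfy \eqref{a}--\eqref{sup} in $B_{2R}\times[0,S)$ with $w=v$, and with an additional term $-m\sup\vp$ on the right, $m\ge0$. Let $0\le z_o\le v(\cdot,0)\chi_{B_R}$. Then there is a super-solution $z\in C([0,S];L^2)$ without error in $B_R\times(0,S)$, with field $\bb(Dz)$, such that
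\[
z(\cdot,0)=z_o,\qquad0\le z\le K,\qquad\int z(\cdot,t)\le\int z_o,\qquad\iint|Dz|^p\le\gm K^2|B_R|,
\]
and
\begin{equation}\label{zv}
\int_{B_R}(z-v)_+^2(\cdot,t)\le2Km+2\ve\int_0^t\!\!\int_{B_R}\big(|Dz|+|Dv|+K\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal V$ consist of the functions in $W^{1,p}(X)\cap L^2(X)$ that vanish a.e.\ outside $B_R$. The operator $-\dvg\bb$ on $\mathcal V$ is bounded, hemicontinuous and monotone, and it is coercive for the seminorm $\|D\cdot\|_p$. By \cite[Chapter~2, \S1]{Li}, the problem $\pl_tz=\dvg\bb(Dz)$, $z(0)=z_o$, has a solution in $L^p(0,S;\mathcal V)\cap C([0,S];L^2)$. The first assertions follow by testing with $z_-$, $(z-K)_+$, $\min\{nz,1\}$ and $z$.

Now subtract the inequality for $v$ from the equation for $z$. Test with $\big(\chi(t)[(z-v)_h]_+\big)_h$, where $0\le\chi\le1$ and $(\cdot)_h$ is a symmetric mollification in time. This function vanishes outside $B_R$ and is at most $K$. Let $h\to0$, discard the diffusion term by monotonicity, and let $\chi\to\chi_{(0,t)}$.
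\end{proof}

\begin{lemma}\label{mass}
Let $p>p_d$. There are $q>\max\{1,p-1\}$ and $q_1>p-1$ with the following property. Let $0\le v\le K$, with $K\ge1$, be a super-solution with error $1$ in $B_1\times I$, where $|I|\le1$. If $\sup_I\int_{B_1}v\le1$, then
\[
\iint_{B_{1/2}\times I}\big(v^q+|Dv|^{q_1}\big)\le\gm,\qquad\iint_{B_{1/4}\times I}|Dv|^p\le\gm K .
\]
\end{lemma}
\begin{proof}
As $p>p_d$, we have $p-1+\kappa>1$. Fix $\epsilon>0$ so small that $\epsilon<p-1$ and $q=p-1+\kappa-\epsilon$ exceeds both $1$ and $(1+\epsilon)(p-1)$. Put $Y=1+v$ and $j=q/\kappa$, and let $\z$ be a cutoff between $B_{1/2}$ and $B_1$. From \eqref{ch} with $F=Y^{-\epsilon}$ and $0\le G\le v$,
\begin{equation}\label{m1}
\iint Y^{-1-\epsilon}|Dv|^p\z^{jp}\le\gm+\gm\iint Y^{q-\kappa}\z^{(j-1)p}.
\end{equation}
Let $\vp=Y^{(q-\kappa)/p}\z^j$. By H\"older's inequality, the mass bound and \eqref{sob}, we have $\int\vp^pY^\kappa\le\gm\int(|D\vp|^p+\vp^p)$ on each slice. Hence
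\[
\iint Y^q\z^{jp}\le\gm+\gm\iint\big(Y^q\z^{jp}\big)^{1-\frac1j}.
\]
So this integral and \eqref{m1} are bounded. Next,
$|Dv|^{q_1}\le Y^{-1-\epsilon}|Dv|^p+Y^{(1+\epsilon)q_1/(p-q_1)}$,
and the last exponent is at most $q$ when $q_1$ is close to $p-1$. For the second estimate use \eqref{ch} with $F=(K-v)_+$ and $0\le G\le Kv$. The term $\iint F\ba\cdot D\z$ is at most $\gm K$ by the first estimate, and the error is handled by Young's inequality.
\end{proof}

The first consequence is a weak Harnack inequality.

\begin{proposition}\label{WH}
Let $p>p_d$. There are $0<s_1<s_2$ and $\eta,c>0$ with the following property. If $0\le v\le K$ is a super-solution with error $cK^{-2}$ in $B_{2R_o}\times[0,s_2)$, then
\[
\int_{B_1}v(\cdot,0)\ge1\quad\Longrightarrow\quad v\ge\eta\ \text{ in }B_1\times(s_1,s_2).
\]
If $p=2$, we may require $s_2\le c_o16^{-2}$.
\end{proposition}
\begin{proof}
Take $z$ from Lemma~\ref{comp} with $R=4$ and $m=0$, where $z_o$ is the multiple of $v(\cdot,0)\chi_{B_1}$ with integral $1$. Lemma~\ref{mass} applies to $z$ in the scale $(4,1)$. Let $\z$ be a cutoff between $B_1$ and $B_2$. By H\"older's inequality we can fix a small $\tau$ such that $\int_0^\tau\!\int|\bb(Dz)||D\z|\le\frac14$.

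At some $t_1<\tau/2$ we have $\int_{B_2}z^q\le\gm/\tau$. Hence $\int_{B_2}(z-k)_+\le\frac14$ at $t_1$, for a fixed large $k$. Test with $\z$ the inequality for $z$ on $(0,t_1)$, and the one for $\min\{z,k\}$ on $(t_1,t)$. This gives
\[
\int_{B_2}\min\{z,k\}(\cdot,t)\ge\tfrac12\qquad\text{for }\tfrac12\tau<t<\tau.
\]
By \eqref{en} at the level $K\ge1$, the right-hand side of \eqref{zv} is at most $\gm\ve K^2\le\gm c$. For small $c$ we get $\int_{B_2}\min\{v,k\}\ge\frac14$ at these times, and so $|[v\ge(8|B_2|)^{-1}]\cap B_2|\ge(8k)^{-1}$. Apply Lemma~\ref{exp} in the scale $(2,(8|B_2|)^{-1})$ at instants $t\uparrow\tau$. If $p=2$, both $\tau$ and the time in that lemma can be made small.
\end{proof}

The second consequence says that positivity expands across the phase change when little latent heat is absorbed. Put $R_1=4R_o$, and let $u$ be a $\nu$-super-solution without error in $B_{4R_1}\times I$. Write $w_-=\max\{-w,0\}$. Letting $k\downarrow0$ in \eqref{tr} gives
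\begin{equation}\label{M}
\mathcal M(\vp):=\iint\big[w_-\pl_t\vp+\chi_{[u<0]}\ba\cdot D\vp\big]\ge0\qquad\text{for }\vp\ge0 .
\end{equation}
Fix a cutoff $\z$ between $B_{R_1}$ and $B_{2R_1}$. Then $\chi\mapsto\mathcal M(\z\chi(t))$ defines a non-negative measure $\mathfrak m$ on $I$. Suppose that $u\ge-\epsilon\ge-1$, and that $t_2-t_1\le S$ with $S\ge1$. Estimate \eqref{en} for the super-solution $\min\{u,0\}$ gives $\int_{t_1}^{t_2}\!\int_{B_{2R_1}}|Du_-|^p\le\gm S\epsilon$. Therefore
\begin{equation}\label{mb}
\mathfrak m\big((t_1,t_2)\big)\le\int_{B_{2R_1}}w_-(\cdot,t_1)+\gm S\epsilon^{1-\frac1p}.
\end{equation}

\begin{proposition}\label{melt}
For $\al\in(0,1)$ there are $0<s_1<s_2$, $\eta\in(0,1)$ and $b_1>1$, depending also on $\al$, with the following property. Let $u\ge-1$ be as above, with $[0,s_2)\subset I$. If
\[
|[u(\cdot,0)\ge1]\cap B_1|\ge\al\qquad\text{and}\qquad\mathfrak m\big((0,s_2)\big)\le(2+\nu)^{-b_1},
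\]
then $u\ge\eta$ in $B_2\times(s_1,s_2)$.
\end{proposition}
\begin{proof}
Put $v=\min\{u_+,1\}=\min\{w,1\}+w_-$. By \eqref{tr}, it satisfies \eqref{sup} with $w$ replaced by $v$ and with right-hand side $-\mathcal M(\vp)$. In $B_{R_1}\times(0,s_2)$ we have $\mathcal M(\vp)\le m\sup\vp$, where $m=\mathfrak m((0,s_2))$. Take $z$ from Lemma~\ref{comp}, with $R=2R_o$ and $z_o=v(\cdot,0)\chi_{B_1}$. Lemma~\ref{exp} in the scale $(2,1)$ fixes $s_0<s_2$ and $\eta$ such that $z\ge4\eta$ in $B_4\times(s_0,s_2)$. By \eqref{zv}, $|[u(\cdot,t)<2\eta]\cap B_4|\le m/\eta^2$ for $s_0<t<s_2$. If $b_1$ is large, we conclude by Lemma~\ref{DG}(ii) in the scale $(4,2)$, on an interval ending at $s_2$.
\end{proof}

\section{The Neumann problem: reduction of oscillation}\label{S:N}
After a scaling in $u$ and $t$ we may assume $|u|\le\frac12$. In this section $u$ and $-u$ are $\nu$-super-solutions with a fixed error, and constants may also depend on $\nu$ and on that error. Put
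\[
Q_r=B_r(x_o)\times(t_o-r,t_o).
\]
Since $x_o\in\overline X$ is arbitrary, the next result covers interior and boundary points alike.

\begin{proposition}\label{loc}
Let $u$ be as above in $Q_R$, with $R\le\frac12$. If $p>p_d$, then
\[
\osc_{Q_\rho}u\le\gm\,\bom_d(\rho)\qquad\text{for }0<\rho\le R^{2p}.
\]
If $p=p_d$, the same holds with some modulus of continuity that does not depend on $u$, $(x_o,t_o)$ or $R$.
\end{proposition}

Suppose $\mu^-\le u\le\mu^+=\mu^-+\om$ in some cylinder, with $\om\in(0,1]$. Replacing $u$ by $-u$ if necessary, we may assume $\mu^+\ge\frac12\om$. Then \eqref{tr}, applied to $-u$, shows that
\begin{equation}\label{v}
v=\min\{\mu^+-u,\tfrac12\om\}
\end{equation}
is a non-negative super-solution in that cylinder.

\subsection{One step of the reduction}
Let $p>p_d$. According as $p<d$, $p=d$ or $p>d$, put
\[
\dl=c_1\om^{\frac1\sigma},\qquad\dl=\frac{c_1}{\ln(e/\om)},\qquad\dl=c_1,
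\]
and set $h=\dl\om$. Given any constant $A$, a small choice of $c_1$ ensures that
\begin{equation}\label{dl}
A\dl\le1\qquad\text{and}\qquad A\dl^{p-1}\le\Phi(\dl\om)\qquad\text{for all }\om\in(0,1].
\end{equation}
For $p<d$ the second inequality reads $A\dl^{p-2+p/d}\le\om^{1-p/d}$, which is the origin of $\sigma$. Let $s_1,s_2$ be as in Proposition~\ref{WH}, and put $\tau=\min\{1,\frac12(s_2-s_1)\}$.

\begin{lemma}\label{red}
There are $c_1,c_2\in(0,\frac12)$ and $b_2>1$ such that, if $r\le h^{b_2}$ and $\osc u\le\om$ in $B_{2R_or}\times(t_o-s_2h^{2-p}r^p,t_o)$, then
\[
\osc u\le\om-c_2h\quad\text{in }B_{r/32}\times(t_o-\tau h^{2-p}r^p,t_o).
\]
\end{lemma}
\begin{proof}
Let $V$ be the function \eqref{v} in the scale $(r,h)$. Then $V\le K:=1/\dl$, and we continue it by $K$ for $t>0$. If $b_2$ is large, its error $\gm(r/h)^{p-1}$ is at most $cK^{-2}$, and the errors in the other scales used below are at most $1$. Let $J=(-s_2,-s_2+\tau)$.

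If $\int_{B_1}V\ge1$ at some instant of $J$, Proposition~\ref{WH} gives $V\ge\eta$ in $B_1\times(-\tau,0)$. This means $u\le\mu^+-\eta h$, as required.

Otherwise Lemma~\ref{mass} applies to $V$ on $J$. Since $V^p\le KV^{p-1}$,
\[
\sup_J\int_{B_1}V\le1,\qquad\iint_{B_{1/4}\times J}\big(|DV|^p+V^p\big)\le\frac\gm\dl .
\]
Pass to the scale $(r/8,\om)$. There $v$ becomes $\hat v=\dl V$, the latent heat becomes $\nu/\om$, and $J$ becomes an interval of length $L=8^p\tau\dl^{2-p}$. On that interval
\[
\sup\int_{B_2}\hat v+\iint_{B_2}\big(|D\hat v|^p+\hat v^p\big)\le\gm\dl .
\]
Let $a(t)=|[\hat v>\frac14]\cap B_1|$. By \eqref{sob} and \eqref{Phi} we get $\sup a+\int\Phi(a)\le\gm_1\dl$, with $\gm_1\ge1$. Put $\dl'=4^b\gm_1\dl$. By \eqref{dl} with $A$ large, and by \eqref{Phi}, we have $\dl'\le1$ and
\[
\frac{\dl'}L=\gm\dl^{p-1}\le\Phi\Big(\frac{\dl\om}{1+\nu}\Big)\le\Phi\Big(\frac{\dl'}{1+\nu/\om}\Big).
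\]
So Lemma~\ref{DG}(i) applies to $u$, with $k=\mu^+/\om-\frac14$ and $\eta=\frac14$. In the original variables, $u\ge\mu^-+\frac12\om$ in $B_{r/16}$ at an instant $t_*$ corresponding to a point of $J$.

Fix $\lm>0$ with $c_o16^{-p}\lm^{2-p}\ge s_2$. For $p=2$ we take $\lm=1$, which the choice of $s_2$ allows. By \eqref{dl} we may assume $\lm h\le\frac12\om$. Now \eqref{prop} with $k=\lm h$ gives $u\ge\mu^-+\frac12\lm h$ in $B_{r/32}\times(t_*,t_o)$.
\end{proof}

\subsection{Derivation of the modulus of continuity}\label{S:it}
Let $\om_0=1$ and $\om_{n+1}=\om_n-c_2h_n$, where $h_n=h(\om_n)$. Then $\om_{n+1}\ge\frac12\om_n$, and so $h_n/\gm\le h_{n+1}\le h_n$. Put $r_n=c_3^{n+1}R$. If $c_3$ is small, then $r_n\le h_n^{b_2}$ for all $n$, the first cylinder of Lemma~\ref{red} lies in $Q_R$, and the smaller cylinder of step $n$ contains the larger one of step $n+1$. By induction,
\[
\osc_{Q_\rho}u\le\om_n\qquad\text{for }\rho\le\gm^{-n-1}R^p .
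\]
When $\rho\le R^{2p}$ we can take $n\ge c|\ln\rho|-2$. Finally, at each step the quantity
\[
\om_n^{-1/\sigma}\ \ (p<d),\qquad\ln^2(e/\om_n)\ \ (p=d),\qquad\ln(1/\om_n)\ \ (p>d)
\]
increases by at least a fixed positive amount. This proves Proposition~\ref{loc} for $p>p_d$.

\subsection{The borderline case}
Let $p=p_d$, so that $p<2$ and $d(2-p)=p$. Let $z$ be as in Lemma~\ref{comp}, with $R=8^n$, $S\le1$ and $\int z_o\le1$. We claim that
\begin{equation}\label{cons}
\int z(\cdot,t)\ge\int_{B_1}z_o-\gm n^{1-p}.
\end{equation}
Fix $t$. One of the annuli $A=B_{8\rho}\setminus B_\rho$, with $\rho=1,8,\dots,8^{n-1}$, satisfies $\int_Az(\cdot,t)+\int_0^t\!\int_Az\le2/n$. Put $k=(n|B_{8\rho}|)^{-1}$ and $Y=1+z/k$. By \eqref{G},
\[
\rho^{-p}k^{p-1}\int_0^t\!\!\int_AY\le3n^{1-p}\rho^{-p}|B_{8\rho}|^{2-p}\le\gm n^{1-p}.
\]
Choose $\epsilon>0$ with $(1+\epsilon)(p-1)\le1$, and let $A'=B_{4\rho}\setminus B_{2\rho}$. Use \eqref{ch} with $F=Y^{-\epsilon}$, $0\le G\le z$, and a cutoff supported in $A$. It gives $\int_0^t\!\int_{A'}k^{-1}Y^{-1-\epsilon}|Dz|^p\le\gm n^{1-p}$. By Young's inequality,
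\[
\rho^{-1}|Dz|^{p-1}\le k^{-1}Y^{-1-\epsilon}|Dz|^p+\rho^{-p}k^{p-1}Y .
\]
Testing with a cutoff between $B_{2\rho}$ and $B_{4\rho}$ now yields \eqref{cons}.

Fix $\om_*>0$ and let $\om\ge\om_*$. The constants below depend on $\om_*$. Work in the scale $(r,\om)$, on a cylinder $B_{R_o8^n}\times(-L,0)$ with $L=c_o/4$, and let $v$ be given by \eqref{v}. Suppose first that $|[v>\frac14]\cap B_1|\le\al$ for all $t\in(-L,-L/2)$, with $\al$ small. Then Lemma~\ref{DG}(ii) and \eqref{prop} raise the infimum by $\frac14$ in $B_{1/4}\times(-L/2,0)$.

Otherwise $\int_{B_1}v\ge\al/4$ at an instant of $(-L,-L/2)$. Start $z$ there from $v\chi_{B_1}$. Take $n$ large and then $r$ small. By \eqref{cons}, \eqref{zv} and \eqref{en}, we have $\int_{B_{8^n}}v\ge\al/8$ for all $t\in(-L/2,0)$. So Lemma~\ref{exp} applies in the scale $(8^n,k)$ for all small $k$, with a density independent of $k$. Choose $k$ with $s_2k^{2-p}8^{np}<L/2$, and let the interval end at $t=0$. Then $v\ge\eta k$ in a fixed cylinder with vertex at the origin.

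In both cases the oscillation drops by a fixed amount in a cylinder of fixed relative size. After a bounded number of steps it is below $\om_*$. This completes the proof of Proposition~\ref{loc}.

\section{The Dirichlet problem: reduction of boundary oscillation}
Now $X=\rr^N$, $p>1$ is arbitrary, $|u|,|g|\le\frac12$, and $x_o\in\pl E$. Let $g^-$ and $g^+$ be the infimum and the supremum of $g$ in $Q_R\cap E_T$.

\begin{proposition}\label{lat}
There are $B>1$ and $\bar R>0$, depending on the data, $\al_*$ and $\bar\rho$, such that for $R\le\min\{t_o,\bar R\}$
\[
g^--2R\le u\le g^++2R\qquad\text{in }Q_{R^B}\cap E_T .
\]
\end{proposition}
\begin{proof}
By symmetry we only prove the lower bound. Let $k\le g^-$, and let $\vp\ge0$ be a test function in $Q_R$. If $F$ vanishes on $[k,\infty)$, then $0\le F(u)\vp\le C(g-u)_+$, so $F(u)\vp$ has zero boundary values. The proofs of Lemma~\ref{chain} and \eqref{tr} therefore show that
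\[
u_k:=\min\{u,k\},\quad\text{extended by }k\text{ outside }E,
\]
is a $\nu$-super-solution without error in $Q_R$. It is a super-solution if $k\le0$.

\emph{Step 1.} Let $-1\le v\le0$ be a super-solution without error in $Q_R$ that vanishes outside $E$. We claim that for every $n$ there is $B$ such that $v\ge-R^n$ in $Q_{R^B}$. Suppose that $v\ge-h$ in $B_{R_or}\times(t_o-s_2h^{2-p}r^p,t_o)$. By \eqref{D}, Lemma~\ref{exp} applies to $v+h$ in the scale $(r,h)$. It gives $v\ge-(1-\eta)h$ in $B_{2r}\times(t_o-(s_2-s_1)h^{2-p}r^p,t_o)$. Iterating as in Section~\ref{S:it}, with $h_j=(1-\eta)^j$, proves the claim.

Apply it to $u_k-k$ with $k=\min\{g^-,0\}$. If $g^-\le R$, the proof is complete.

\emph{Step 2.} Let $g^->R$ and $\bar u=u_{g^-}$. Let $b_1$ be an exponent for which Proposition~\ref{melt} holds with the density given by \eqref{D}. Put $S=R^{-2b_1-3}$, and let $\epsilon$ be the power of $R$ with $S\epsilon^{1-1/p}=R^{2b_1+1}$. By Step~1 there is a fixed power $r$ of $R$ such that, in the scale $(r,R)$,
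\[
\bar u\ge-\epsilon\quad\text{in }B_{8R_1^2}\times(-S,0).
\]
In this scale $\bar u\ge1$ outside $E$. The latent heat is $\nu/R$, and $2+\nu/R\le R^{-2}$ if $\bar R$ is small.

First enlarge all balls by the factor $2R_1$. By \eqref{mb}, the corresponding measure $\mathfrak m$ has mass at most $\gm R^{-2}$. The interval $(-S,-S/2)$ contains $cS$ disjoint intervals of the length required in Proposition~\ref{melt}. One of them has mass at most $\gm R^{2b_1+1}\le R^{2b_1}$. Hence $\bar u>0$, and so $w_-=0$, in $B_{2R_1}$ at some instant $t_1<-S/2$.

Return to the original balls. Now \eqref{mb} gives $\mathfrak m((t_1,0))\le\gm R^{2b_1+1}\le R^{2b_1}$. So Proposition~\ref{melt} applies on intervals whose ends approach $t=0$. In the original variables, $\bar u>0$ in $Q_{R'}$ for a fixed power $R'\le R$ of $R$. There the enthalpy equals $\bar u$, so $\bar u-g^-$ is a super-solution. Step~1, applied in $Q_{R'}$, finishes the proof.
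\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}
We first consider the initial level. Let $x_o\in\overline E$, let $R$ be small, and let $k^-$ and $k^+$ be the infimum and the supremum of $u_o$ in $B_R\cap E$. In the Dirichlet case, if $B_R$ meets $\pl E$, include in $k^\pm$ the values of $g$ in $(B_R\cap E)\times(0,R)$, and use the extensions $u_k$. Lemma~\ref{DG}(iii) in the scale $(R,1)$, with $\eta=R$, gives
\begin{equation}\label{ini}
k^--R\le u\le k^++R\quad\text{in }(B_{R/2}\cap E)\times(0,R^{b+p}),
\end{equation}
and $k^+-k^-\le2\bom_o(3R)$.

Now let $(x_o,t_o)\in\overline{E_T}$, let $\rho$ be small, and put $R=\rho^{1/(2p)}$. We estimate the oscillation in $Q_\rho\cap E_T$.

For the Neumann problem use Proposition~\ref{loc}, with $X=E$, if $t_o\ge R$. Otherwise use \eqref{ini} with radius $R^{1/(b+p)}$.

For the Dirichlet problem put $R'=(2R)^{1/B}$. If $t_o<R'$, use \eqref{ini} with radius $(R')^{1/(b+p)}$. If $t_o\ge R'$ and $x_o$ is within distance $R$ of $\pl E$, use Proposition~\ref{lat} with radius $R'$ at a nearest boundary point. In the remaining case use Proposition~\ref{loc} with $X=\rr^N$.

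In all cases the oscillation is at most $\gm\bom_d(\rho)+\gm\rho^\vartheta+\gm\bom_o(\rho^\vartheta)$. The second term is absorbed by the first, after decreasing $c$ if $p>d$. Hence $u$ has a continuous representative that satisfies \eqref{mod}. For $p=p_d$ the same argument gives continuity. The last assertion of Theorem~\ref{T2} only uses \eqref{ini} and Proposition~\ref{lat}, which hold for all $p>1$. \qed

\section{Optimality: proof of Theorem~\ref{T3}}\label{S:ex}
\subsection{Reduction to one variable}
Let $m=\frac{d-1}{N-1}$ and $E=\{|x'|<x_N^m,\ 0<x_N<\rho_0\}$, with $\rho_0$ small. For $r\le\rho_0$,
\[
|B_r(x)|\approx r\min\{r,(x_N+r)^m\}^{N-1},
\]
which gives the first part of \eqref{G}. If $r\le x_N/2$, the ball lies in the part of $E$ between the heights $x_N/2$ and $2x_N$. That part is uniformly bi-Lipschitz equivalent to a circular cylinder, so the Poincar\'e inequality holds. If $r>x_N/2$, the ball lies in the part of $E$ below the height $\rho=\min\{3r,\rho_0\}$, which in turn lies in $B_{8r}(x)$. This part is the image of the unit cusp under $(x',x_N)\mapsto(\rho^mx',\rho x_N)$. The unit cusp has a continuous boundary and hence a Poincar\'e inequality, so its image has one with constant $\gm\rho$. Thus \eqref{G} holds.

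Write $x$ for $x_N$ and $\tau=T-t$. We shall construct a bounded $u(x,t)\ge0$, locally Lipschitz for $\tau>0$, which is positive exactly for $x>s(\tau)$. Put $w=u-\nu\chi_{[x<s]}$. Define $J=0$ for $x<s$, and
\begin{equation}\label{J}
x^{d-1}J=\nu s^{d-1}s'(\tau)+\int_s^xy^{d-1}\pl_tu\,dy\qquad\text{for }x>s.
\end{equation}
The field $\ba=J\cdot(mx'/x_N,1)$ is tangent to the lateral boundary, and $\dvg\ba=x^{1-d}(x^{d-1}J)_x=\pl_tw$. Suppose that
\begin{equation}\label{goal}
u_x>0\quad\text{and}\quad J\approx u_x^{p-1}\qquad\text{for }x>s.
\end{equation}
Then \eqref{a} holds. So $u$ solves the Neumann problem with $\bA=\bb$ from \eqref{b}, with $\psi=J(\rho_0,t)$ on the top face and $\psi=0$ elsewhere, provided $Du\in L^p(E_T)$ and $J(\rho_0,\cdot)$ is bounded.

If $d=N$, we read $x$ as the distance from the origin and take $\ba$ radial, of length $J$. We then restrict $u$ to a small smooth domain that coincides with a half-space near $0$, or to the ball of radius $\rho_0$. This gives the remaining assertions.

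\subsection{The range $p<p_d$}
Let $v=(\tau x^{-p})^{\frac1{2-p}}$, $u=(1-v)_+$ and $T<\rho_0^p$, so that $s=\tau^{1/p}$. For $x>s$ we have $\pl_tu\approx v/\tau$ and $u_x^{p-1}\approx xv/\tau$. Since $d>\frac p{2-p}$, the right-hand side of \eqref{J} is comparable to $x^dv/\tau$. This is \eqref{goal}. Further, $x^{d-1}u_x^p\approx x^{d-1}v^2/\tau$ is integrable over $[v<1]$, and $J(\rho_0,\cdot)$ is bounded. Finally $u(x,T)=1$ for $x>0$.

\subsection{The range $p_d<p\le d$}
With $L=|\ln x|$, let
\[
U=L^{-\sigma}\ \ (p<d),\qquad U=(1+\sqrt{2L})e^{-\sqrt{2L}}\ \ (p=d).
\]
Then $h:=xU'$ equals $\sigma L^{-\sigma-1}$ or $e^{-\sqrt{2L}}$, and $\epsilon:=xh'/h$ equals $(\sigma+1)/L$ or $1/\sqrt{2L}$. Put
\[
P=x^{d-p}h^{p-1},\qquad\lm=\frac{xP'}P=d-p+(p-1)\epsilon,\qquad\theta=\frac{d-p}{p(p-1)},
\]
\[
z=\tau h^{p-2}x^{-p},\qquad\Theta(z)=\int_1^{\max\{z,1\}}y^{\theta-1}dy,
\]
and define
\[
u=\Big(U-h\big[\Theta(z)+\lm\min\{z,1\}\big]\Big)_+ .
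\]
Take $\rho_0$ small, and then $T$ so small that $z<1$ at $x=\rho_0$. Below, $o(1)$ refers to $\rho_0\to0$.

We have $u>0$ exactly when $z<Z(x)$, where $\Theta(Z)=U/h-\lm$. The explicit formulas give $Z\approx h^{-p/d}$, $xZ'/Z=o(1)$ and $xz_x/z=-p+o(1)$. For $p<d$ the first relation uses $\sigma+1=\frac{d(p-1)}{d-p}$. So $z=Z$ and $z=1$ define curves $s(\tau)<r(\tau)$, and $s'\approx s/\tau$. Since $\ln(r/s)\le\gm|\ln s|^{1/2}$ and $\epsilon\le\gm L^{-1/2}$, we have $h\approx h(r)$ and $z\approx(r/x)^p$ on $[s,r]$.

For $x>s$,
\[
\frac{xu_x}h=1-\epsilon\Theta(z)+o(1)+(p+o(1))\big(z^\theta\chi_{[z>1]}+\lm z\chi_{[z<1]}\big)\approx\max\{1,z\}^\theta .
\]
Here we used $\epsilon\Theta=o(1)z^\theta$ if $p<d$, and $\epsilon\Theta\le\epsilon U/h=1+o(1)$ if $p=d$. Consequently
\begin{equation}\label{ux}
x^{d-1}u_x^{p-1}\approx P(\max\{x,r\}).
\end{equation}
We compare this with \eqref{J}. The first term there is comparable to
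\[
s^d/\tau\approx r^dZ(s)^{-d/p}/\tau\approx r^dh(r)/\tau=P(r).
\]
On $(s,r)$ we have $x^{d-1}\pl_tu=Pz^{\theta-1}/x\approx P(r)z^{\theta(2-p)-1}/x$. The inequality $\theta(2-p)<1$ is equivalent to $p>p_d$, so the integral over $(s,r)$ lies between $0$ and $\gm P(r)$. For $x>r$ we have $x^{d-1}\pl_tu=P'$. Hence $x^{d-1}J\approx P(\max\{x,r\})$, and \eqref{goal} follows. As $P$ is bounded, so is $J(\rho_0,\cdot)$, and \eqref{ux} gives $\int x^{d-1}u_x^p\le\gm\int u_x\le\gm$. Finally $u(x,T)=U(x)$. \qed

\section{Sharp cusps: proof of Theorem~\ref{T4}}
\subsection{Preliminaries}
By \eqref{ell}, the function $\ell'$ is positive and non-decreasing. Also $d\ln\ell=\ell'\,d\ln f$ and $d\ln f'=(1-\ell')\,d\ln f$. In particular $f'$ is bounded, and $f\le\gm\ell$. Constants may now depend on $f$. Define $\rho_j$ by $f(\rho_j)=e^{-j}f(\rho_0)$, and put
\[
\ell_j=\ell(\rho_j),\qquad U_j=E\cap[x_N<\rho_j],\qquad Z_j=U_j\setminus U_{j+1},\qquad\tau_j=\sum_{i\ge j}\ell_i^2 .
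\]
Then
\begin{equation}\label{geo}
e^{-1}\ell_j\le\ell_{j+1}\le\rho_j-\rho_{j+1}\le\ell_j,\qquad\tau_j\le9\tau_{j+1},\qquad|U_j|\le\gm e^{N(i-j)}|Z_i|\ \ (i\ge j).
\end{equation}
For $j\ge2$, the map $(x',x_N)\mapsto(x'f(\rho_j)/f(x_N),x_N)$ takes $X_j=U_{j-2}\setminus\overline{U_{j+2}}$ onto a circular cylinder and is uniformly bi-Lipschitz. So $X_j$ satisfies (G$_N$) with a uniform constant.

A \emph{$j$-ball} is a ball of radius $r_j=c\,\ell_j$ centered in $Z_{j-1}\cup Z_j$. Its measure is comparable to $|Z_j|$. We fix $c$ so small that the enlargements used in Section~\ref{S:pre} stay in $X_j$, and stay in $U_{j-1}$ when the center is in $Z_j$. Then Section~\ref{S:pre} applies to $j$-balls with uniform constants. All errors are zero.

We shall also use the function
\[
y(x)=\tfrac12|x'|^2+\int_0^{x_N}\ell .
\]
Its gradient $Dy=(x',\ell(x_N))$ is tangent to the lateral boundary. Moreover $|Dy|\le\gm\ell$ and $1\le\Delta y\le N$. Let $\vp\in W^{1,2}(U_j)$ vanish on $Z_j$. The divergence theorem for $\vp^2Dy$ on $U_j\cap[x_N>\epsilon]$, with $\epsilon\to0$, gives $\int\vp^2\le2\int|\vp||D\vp||Dy|$. Hence
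\begin{equation}\label{poi}
\int_{U_j}\vp^2\le\gm\ell_j^2\int_{U_j}|D\vp|^2 .
\end{equation}

The next lemma says that a lower bound on $Z_j$ reaches the tip in a time of order $\tau_j$.

\begin{lemma}\label{tip}
Let $j\ge2$ and $k>0$. Let $u\ge-Mk$ be a $\nu$-super-solution in $U_j\times(t_1,t_2)$, with $u\ge k$ in $Z_j\times(t_1,t_2)$. Then $u\ge\frac12k$ in $U_j\times(t_1+K\tau_j,t_2)$, where $K$ depends on $k,\nu,M$ only through upper bounds for $M$ and $\nu/k$. If in addition $u(\cdot,t_1)\ge k$ in $U_j$, then $u\ge k$ in $U_j\times(t_1,t_2)$.
\end{lemma}
\begin{proof}
We may take $k=1$. Put $j_n=j+2^n-1$, $k_n=\frac12(1+2^{-n})$ and $T_0=t_1$. Suppose that $u\ge k_n$ in $Z_{j_n}$ for $t>T_n$. Let $F=(k_n-u)_+$ and $\mathcal E(t)=-\int_{U_{j_n}}G(w)$, with $G$ as in \eqref{Gb}. As $k_n\ge\frac12$, we have $\frac12F^2\le-G\le(\frac12+2\nu)F^2$. Use \eqref{ch} with a cutoff that varies only in $Z_{j_n}$, where $F=0$. With \eqref{poi} this gives
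\[
\mathcal E'\le-C_o\int_{U_{j_n}}|DF|^2\le-\frac{\mathcal E}{K_0\ell_{j_n}^2}\qquad\text{for }t>T_n .
\]
For $n=0$ this proves the last assertion.

Let $A$ be large, $t>T_n+AK_02^n\ell_{j_n}^2$ and $j_n<i\le j_{n+1}$. By Chebyshev's inequality and \eqref{geo},
\[
\big|[u(\cdot,t)<k_n-2^{-n-3}]\cap U_{j_n}\big|\le K_0'\,4^ne^{(N-A)2^n}|Z_i| .
\]
Apply Lemma~\ref{DG}(ii) to the $i$-balls centered in $Z_i$, in the scale $(r_i,M+1)$, with $L=1$ and $\eta=2^{-n-3}/(M+1)$. Its hypothesis holds for all $n$ with one choice of $A$. We get $u\ge k_{n+1}$ in these $Z_i$ for $t>T_{n+1}:=T_n+(AK_0+1)2^n\ell_{j_n}^2$. Since $\ell_i$ decreases, $\sum_n2^n\ell_{j_n}^2\le2\tau_j$.
\end{proof}

\subsection{Reduction of oscillation at the tip}
Let $u$ be a solution, normalized by $|u|\le\frac12$, and put $q_j=\tau_j/\ell_j^2\ge1$.

\begin{lemma}\label{tred}
For every $\om_*>0$ there are $K_1,K_2$ with the following property. Let $j\ge3$, $S=K_1\tau_j$ and $6S\le t_o\le T$. If the oscillation $\om$ of $u$ in $U_{j-2}\times(t_o-6S,t_o)$ is at least $\om_*$, then
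\[
\osc_{U_j\times(t_o-S,t_o)}u\le\om-e^{-K_2q_j}.
\]
\end{lemma}
\begin{proof}
Shift $t_o$ to $0$. We take $K_1$ large, and write $K$ for constants that depend on $\om_*$ and $K_1$. We begin with an observation.

\smallskip
$(*)$ \emph{Let $V\ge0$ be a super-solution in $U_{j-2}\times(-6S,0)$. Suppose that $V\ge k$ on a fraction $\al=\al(\om_*)$ of a $j$-ball at an instant before $-3S$. Then $V\ge ke^{-Kq_j}$ in $U_j\times(-S,0)$.}
\smallskip

Indeed, apply Lemma~\ref{exp} once with density $\al$, and then repeatedly with density $\frac12$. Each application costs a fixed factor and passes the bound to the neighboring $j$-balls. After $n$ repetitions the possible delays fill $(ns_1r_j^2,ns_2r_j^2)$, and these intervals overlap for large $n$. Any two $j$-balls are joined by a chain of bounded length. So at most $\gm K_1q_j$ applications give $V\ge2ke^{-Kq_j}$ in $Z_j\times(-2S,0)$. Lemma~\ref{tip}, with $\nu=M=0$, proves $(*)$.

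Let $\mu^+$ and $\mu^-$ be the supremum and the infimum of $u$. As before assume $\mu^+\ge\frac12\om$, and define $v$ by \eqref{v}. If $v\ge\frac18\om$ on a fraction $\al$ of some $j$-ball at an instant before $-3S$, then $(*)$ proves the lemma. If not, and $\al$ is small, Lemma~\ref{DG}(ii) gives
\begin{equation}\label{warm}
u\ge\mu^+-\tfrac14\om\ge\tfrac14\om\qquad\text{in }Z_{j-1}\times(-5S,-3S).
\end{equation}
Let $\epsilon=e^{-K'q_j}\le\frac14\om_*$, with $K'$ to be chosen. If $\mu^->0$ or $\mu^-\le-\epsilon$, then $\min\{u-\mu^-,\epsilon\}$ is a super-solution. By \eqref{warm}, we may apply $(*)$ to it with $k=\epsilon$, and the lemma follows.

It remains to treat $-\epsilon<\mu^-\le0$. By \eqref{warm} and Lemma~\ref{tip}, $u\ge\frac18\om$ in $U_{j-1}\times(-4S,-3S)$. Fix an instant $t_1\in(-4S,-\frac72S)$. Then $w_-(\cdot,t_1)=0$ in $U_{j-1}$. Let $B$ be a $j$-ball centered in $Z_j$, and let $h\ge\epsilon$. In the scale $(r_j,h)$, estimate \eqref{mb} bounds the mass of $\mathfrak m$ after $t_1$ by $\gm K_1q_j(\epsilon/h)^{1/2}$. Suppose that
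\begin{equation}\label{ok}
\gm K_1q_j(\epsilon/h)^{\frac12}\le(2+\nu/h)^{-b_1}.
\end{equation}
If $u\ge h$ in $B\times(t_1,t')$ with $t'\ge-3S$, then Proposition~\ref{melt}, with $\al=\frac12$, gives $u\ge\eta h$ in $B\times(t_1,\min\{t'+s_2r_j^2,0\})$.

Start from $h=\frac18\om$ and $t'=-3S$. At most $\gm K_1q_j$ steps lead to the time $0$, and all levels involved are at least $h_*=e^{-Kq_j}$, with $K$ independent of $K'$. Choose $K'$ so large that $\epsilon\le h_*$ and \eqref{ok} holds for all $h\ge h_*$. Then $u\ge h_*$ in $Z_j\times(t_1,0)$. By the last part of Lemma~\ref{tip}, $u\ge h_*\ge\mu^-+h_*$ in $U_j\times(t_1,0)$.
\end{proof}

\subsection{Sufficiency of \eqref{C}}
Put $q=1/\ell'(\rho_J)$. By \eqref{C}, \eqref{geo} and the monotonicity of $\ell'$, there is a sequence $J\to\infty$ along which $q=o(\ln|\ln\ell_J|)$. For $i<J$ we have $\ell_{i+1}\le e^{-1/q}\ell_i$. Consider the indices $j$ with $\ell_J^{1/2}\le\ell_j\le\ell_J^{1/4}$. For them
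\[
\ell_j^2\le\tau_j\le2q\ell_j^2+\ell_J\sum_{i>J}\ell_i\le3q\ell_j^2 .
\]
So $q_j\le3q$. By \eqref{geo} we can select at least $c|\ln\ell_J|$ of these indices such that $\tau_j$ drops by a factor of at least $100$ from each one to the next. The corresponding cylinders of Lemma~\ref{tred} are nested. Given $\bar t>0$, they lie in $E_T$ for all $t_o\in[\bar t,T]$ once $J$ is large.

If the oscillation stayed above $\om_*$, it would decrease in total by at least $c|\ln\ell_J|e^{-3K_2q}$. This exceeds $1$ for a suitable $J$, which is impossible. Thus the oscillation is at most $\om_*$ in a cylinder $U_J\times(t_o-\tau_J,t_o)$, with $J$ independent of $t_o\ge\bar t$. Away from the tip $E$ is locally Lipschitz, and Proposition~\ref{loc} applies. Hence $u$ is continuous in $\overline E\times(0,T]$.

\subsection{Necessity of \eqref{C}}
Suppose that $\ell'\ln|\ln\ell|\le\gm$ near $0$. Then $\ell'\to0$ and $f'\to0$. We have $\ell^2=2\int_0^{x_N}\ell\ell'\le2\ell'y$, and in particular $y\ge\frac12\ell^2$. So there are $c_4,s_o>0$ such that
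\begin{equation}\label{Dy}
|Dy|^2\le\frac y{6n(y)}\quad\text{in }[y\le s_o],\qquad\text{where }n(s)=c_4\ln|\ln s| .
\end{equation}
We take $s_o$ so small that $[y\le s_o]$ avoids the top face, and that $n\ge1$ and $s|n'|\le n$ on $(0,s_o]$. Fix $\lm\in(0,\frac14)$ so small that
\begin{equation}\label{sum}
\sum_{2^{-i}\le s_o}(4\lm)^{n(2^{-i})}<\infty,
\end{equation}
and put $M=\lm\nu/(9N)$.

\emph{Step 1: the solution.} For a small $y_o<s_o$ let
\[
u_o=M\min\{1,(y-y_o)_+/y_o\},\qquad w_o=u_o-\nu\chi_{[y<y_o]}.
\]
In the Lipschitz domains $E\cap[x_N>1/k]$, the insulated problem with $\bA=Du$ has a global weak solution with $0\le u_k\le M$ and $\iint|Du_k|^2\le\gm$; see \cite{AL,Vi}. By Proposition~\ref{loc} and \eqref{ini}, these solutions are equicontinuous away from the tip. A subsequence converges locally uniformly there, while gradients and enthalpies converge weakly. The limit $(u,w)$ satisfies the weak formulation in $E\times(0,\infty)$ and takes the datum $w_o$ weakly. Also $0\le u\le M$, and $u$ is continuous away from the tip. Since $u\ge0$, inequality \eqref{M} says that $w_-$ is non-increasing in $t$. As $w=u-w_-$, the datum is therefore attained in $L^1$.

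Put $W(x,t)=\int_0^tu(x,t')\,dt'$. If $W(x,t)>0$, then $u>0$ near $(x,t')$ for some $t'<t$. So $w=u$ near $x$ at all later times, and $u$ stays positive there by repeated use of Lemma~\ref{exp}. Thus $u$ is a positive solution of the heat equation in $[W>0]$. For a.e.\ $t$ we have $\Delta W=w-w_o$ weakly, with zero Neumann data. Hence, in $[y<y_o]$,
\begin{equation}\label{W}
0\le\Delta W\le2\nu,\qquad\Delta W\ge\nu\ \text{ where }W>0 .
\end{equation}

\emph{Step 2: non-degeneracy.} For $s<y_o$ we claim that
\begin{equation}\label{nd}
W(\cdot,t)\not\equiv0\text{ in }[y\le s/8]\quad\Longrightarrow\quad\max_{[y=s]}W(\cdot,t)\ge\frac{\nu s}{4N}.
\end{equation}
By continuity it suffices to consider times at which \eqref{W} holds. Let $\phi(0)=0$ and $\phi'(r)=(1-\frac s{8r})_+$. Then $\phi(s)\ge s/2$, and $\Delta\phi(y)\le N+|Dy|^2/y\le2N$. The function $H=W-\frac\nu{2N}\phi(y)$ is positive somewhere in $[y<s]$, and $\Delta H\ge0$ where it is positive. If $H<0$ on $[y=s]$, testing with $H_+\chi_{[y<s]}$ would give $H_+=0$ in $[y<s]$. This contradiction proves \eqref{nd}.

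Let $T_*$ be the supremum of the times at which $W(\cdot,t)$ vanishes near the tip. Since $W\le Mt$, \eqref{nd} shows that $T_*>0$. Conservation of $\int w$ gives $\int_E(M-u)\le(M+\nu)|[y<2y_o]|$ at all times. If $y_o$ is small, Lemma~\ref{DG}(ii) yields $u\ge\frac12M$ in $Z_2\times(1,\infty)$. Then $T_*<\infty$ by Lemma~\ref{tip}. Letting $t\downarrow T_*$, we see that the conclusion of \eqref{nd} holds at $t=T_*$ for all $s<y_o$.

\emph{Step 3: location of the ice.} Let $s$ be small, and define $r$ by $\int_0^r\ell=s$. On $[y=s]$ we have $0\le(r-x_N)\ell(x_N)\le\frac12f(x_N)^2$, and so $|x_N-r|\le f(r)$. After dilation by $1/f(r)$, the sets $E\cap[|x_N-r|<3f(r)]$ are uniformly Lipschitz. By flattening and even reflection, the Harnack inequality for non-negative solutions with bounded right-hand side \cite[Theorems~8.17 and~8.18]{GT} applies to \eqref{W}. It gives
\[
\max_{[y=s]}W(\cdot,t)\le\gm\min_{[y=s]}W(\cdot,t)+\gm\nu f(r)^2 .
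\]
As $f(r)^2\le\gm\ell'(r)s$, the last term is at most $\nu s/(8N)$ for all $s\le y_1$, for some $y_1<y_o/2$.

Suppose now that $t\le T_*$, and that $W(\cdot,t)$ vanishes at a point of $[y=s]$, with $0<s\le y_1$. Since $\pl_tW\le M$,
\[
\frac{\nu s}{4N}\le\max_{[y=s]}W(\cdot,T_*)\le\frac{\nu s}{8N}+M(T_*-t).
\]
Thus $s\le\frac89\lm(T_*-t)$. Therefore $u$ is a positive solution of the heat equation in
\[
\mathcal D=\big\{0<y\le y_1,\ \ y\ge\lm(T_*-t),\ \ 0<t\le T_*\big\}.
\]

\emph{Step 4: a barrier.} Let $\Gamma(s)=\exp\int_s^{s_o}n(r)\frac{dr}r$. Then $\Gamma'<0$ and $0\le\Gamma''\le3|\Gamma'|\,n(s)/s$. For large $i$ put
\[
\xi_i=y+\tfrac12\big(t-T_*+2^{-i}\big)_+,\qquad H_i=\frac{\Gamma(\xi_i)}{\Gamma(\lm2^{1-i})}.
\]
These functions have zero normal derivative on the lateral boundary of $E$. Since $\xi_i\ge y$ and $n(s)/s$ decreases, \eqref{Dy} gives in $\mathcal D$
\[
(\pl_t-\Delta)\Gamma(\xi_i)\ge|\Gamma'(\xi_i)|\Big(\Delta y-\frac12-\frac{3n(y)}y|Dy|^2\Big)\ge0 .
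\]
We have $H_i\ge1$ where $y=\lm(T_*-t)$ and $2^{-i}\le T_*-t\le2^{1-i}$. On the other hand,
\[
H_i(\cdot,T_*)\le\frac{\Gamma(2^{-i-1})}{\Gamma(\lm2^{1-i})}\le(4\lm)^{n(2^{-i})}.
\]
By \eqref{sum} there is $i_o$, with $2^{1-i_o}<\min\{T_*,y_1\}$, such that $\bar H=\sum_{i\ge i_o}H_i$ satisfies $\bar H(\cdot,T_*)\le\frac12$. The series converges locally uniformly in $[y>0]$, together with its derivatives, because $\Gamma(s)\ge s_o/s$.

Let $t_1=T_*-2^{1-i_o}$. The parts of $\mathcal D\cap[t\ge t_1]$ on which $t=t_1$ or $y=y_1$ form a compact set away from the tip. So $u\ge c_*>0$ there. On $y=\lm(T_*-t)$ we have $1-\bar H\le0<u$. The maximum principle in $\mathcal D\cap[t_1<t<t_2]$, with $t_2\uparrow T_*$, gives $u\ge c_*(1-\bar H)$. Consequently
\[
u(\cdot,T_*)\ge\tfrac12c_*\qquad\text{in }[0<y\le y_1].
\]
For every $t<T_*$, however, $u$ vanishes near the tip up to the time $t$. As $u$ is continuous away from the tip, no representative of $u$ is continuous at $(0,T_*)$. \qed

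\end{document}
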